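\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\def\cA{{\mathcal A}}
\def\cC{{\mathcal C}}
\def\cU{{\mathcal U}}
\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\bH{{\mathbf H}}
\def\bN{{\mathbf N}}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}

\title[Multiplicative energy in finite fields]{Multiplicative energy of boxes and of sets with small sumset in finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We estimate the multiplicative energy of an arbitrary set $\cA$ with small sumset in a finite field of bounded degree over its prime field. The bound is $|\cA|^2\log|\cA|$ plus an explicit term which measures how close $\cA$ is to an affine space over a subfield, and this term is always attained by a translate of $\cA$. For boxes this removes all conditions on the side lengths from estimates of Konyagin, Gabdullin and Kerr, gives the optimal power of the logarithm and leads to an asymptotic formula.
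\end{abstract}

\maketitle

\section{Introduction}
Let $q$ be a prime, let $n\ge 1$ and put $F=\F_{q^n}$. The multiplicative energy of a set $\cA\subseteq F$ is
$$E(\cA)=|\{(a_1,a_2,a_3,a_4)\in \cA^4 : a_1a_2=a_3a_4\}|.$$
It is at least $\max\{|\cA|^2,|\cA|^4/q^n\}$. The sum-product phenomenon suggests that it cannot be much larger when $\cA$ has a small sumset, unless a subfield interferes. Our aim is to prove this in a sharp form and to find exactly how much the subfields contribute.

The most studied examples are the boxes
\begin{equation}\label{eq:box}
B=\{\omega_1h_1+\dots+\omega_nh_n : M_i<h_i\le M_i+H_i\},
\end{equation}
where $\omega_1,\dots,\omega_n$ is a basis of $F$ over $\F_q$ and $q\ge H_1\ge\dots\ge H_n\ge 1$. Following work of Chang~\cite{Cha}, Konyagin~\cite{Kon} proved $E(B)\ll |B|^2\log q$ when $H_1=\dots=H_n\le q^{1/2}$, and Gabdullin~\cite{Ga} treated unequal sides for $n=2,3$. Kerr~\cite[Theorem~1]{Ke} proved
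\begin{equation}\label{eq:kerr}
E(B)\ll \frac{|B|^4}{q^n}+|B|^2(\log|B|)^n
\end{equation}
for every $n$, assuming
\begin{equation}\label{eq:kerrcond}
H_1\cdots H_{i-1}\ll qH_i^i/H_{i-1},\qquad 2\le i\le n,
\end{equation}
and a dual system of inequalities. Both systems hold if $H_1\ll q^{1/n}H_n$. Recently Chattopadhyay~\cite{Cht} obtained $E(B)\ll|B|^2(\log q)^n$ when $H_1<(q/2)^{1/2}$ and the $n-2$ shortest sides are comparable.

Over the reals, sets with small sumset were dealt with by Elekes and Ruzsa~\cite{ER}. In prime fields, Kerr~\cite{Ke} treated a class of generalized arithmetic progressions, and Alsetri and Shao~\cite{AS} all progressions of rank two. Lewko~\cite{Le} has now proved a Szemer\'edi--Trotter theorem in positive characteristic, and a similar result was found independently by Miao and Xie~\cite{MX}. When inserted in the argument of~\cite{ER}, it shows that $|\cA+\cA|\ll|\cA|$ implies
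\begin{equation}\label{eq:lewko}
E(\cA)\ll |\cA|^4/q+|\cA|^2\log 2|\cA|.
\end{equation}
This settles the case $n=1$. The denominator in~\eqref{eq:lewko} is the characteristic, so for $n\ge 2$ the bound begins to weaken at $|\cA|=q^{1/2}$ and is trivial from $|\cA|=q$ on. Our results cover sets of all sizes for every $n$.

The energy is governed by the number of slopes $z$ for which the line $y=zx$ is rich in points of $\cA\times\cA$. We regard $z$ as a point of $n$-dimensional space and trap the rich slopes in varieties of decreasing dimension. From~\cite{Le} we take the idea of expanding a polynomial along lines of variable slope, the coefficients of low order having low degree in the slope. We combine it with a form of Philippon's zero estimate~\cite{Ph}. The tangent spaces of our varieties satisfy multiplicative constraints, as in the proof of Martens' theorem in Brill--Noether theory. We analyse these through a weighted version of the linear Kneser theorem of Hou, Leung and Xiang~\cite{HLX}, which is where the subfields appear.

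\section{Main results}
Implied constants depend only on $n$. Subspaces and dimensions are over $\F_q$ unless another field is named. For a finite set $X$ and a subspace $V$ we write
$$X[V]=\max_x|X\cap(x+V)|,$$
and for $\cA\subseteq F$ we define
$$S(\cA)=\max_{K,V}\frac{|K|\,\cA[V]^4}{|V|^2},$$
where $K$ runs over the subfields of $F$ and $V$ over the nonzero $K$-subspaces of $F$. The choice $K=V=F$ gives $|\cA|^4/q^n$.

\begin{theorem}\label{thm:main}
Let $\sigma\ge 2$ and let $\cA\subseteq F$ be a nonempty set with $|\cA+\cA|\le\sigma|\cA|$. Then
$$S(\cA)\ll\max_{x\in F}E(x+\cA)\ll\sigma^{O(1)}\left(S(\cA)+|\cA|^2\log 2|\cA|\right).$$
\end{theorem}

This applies with $\sigma=2^r$ to every generalized arithmetic progression of rank $r$, proper or not. A pair $K,V$ contributes more than $|\cA|^2$ to $S(\cA)$ precisely when
$$\frac{|\cA|}{\cA[V]}\cdot\frac{|V|}{\cA[V]}<|K|^{1/2}.$$
Thus a subfield $K$ matters only if $\cA$ as a whole is within a factor $|K|^{1/2}$ of an affine space over $K$. The logarithm cannot be removed, since $\{1,\dots,H\}$ with $H\le q^{1/2}$ has $S\le H^2$ and $E\gg H^2\log H$.

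Like the earlier estimates, our upper bound is uniform over translates. We do not determine the energy of each translate separately, and it may be smaller: $E(\F_q)\gg q^3$, while $E(x+\F_q)\ll q^2$ for $x\notin\F_q$.

For a box with sides $\bH=(H_1,\dots,H_n)$ put
$$R(\bH)=\max_{1\le m<n}\frac{(H_1\cdots H_m)^4}{q^{2m-\gcd(m,n)}},$$
with $R(\bH)=0$ if $n=1$.

\begin{cor}\label{cor:box}
Every box~\eqref{eq:box} satisfies
$$E(B)\ll\frac{|B|^4}{q^n}+|B|^2\log 2|B|+R(\bH).$$
For all $q,n,\bH$ some box with sides $\bH$ has $E(B)\gg|B|^4/q^n+|B|^2+R(\bH)$, and if $n$ is prime its basis may be prescribed. If $H_1\ll q^{1/2}H_n$, or if~\eqref{eq:kerrcond} holds, then $R(\bH)\ll|B|^2$.
\end{cor}

In particular $(\log|B|)^n$ may be replaced by $\log|B|$ in~\eqref{eq:kerr}, and the range $H_1\ll q^{1/n}H_n$ may be widened to $H_1\ll q^{1/2}H_n$. The sides $(H,1,\dots,1)$ show that the exponent $1/2$ is best possible for every $n\ge2$. We can also isolate the main term.

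\begin{theorem}\label{thm:asymp}
Every box~\eqref{eq:box} satisfies
$$E(B)=\frac{|B|^4}{q^n}+O\left(|B|^2\log 2|B|+R(\bH)(\log 2|B|)^{4n}\right).$$
If $H_1\ll q^{1/2}(\log q)^{-2n}H_n$ then the error term is $O(|B|^2\log 2|B|)$.
\end{theorem}

For $n=1$ formulas of this kind go back to Ayyad, Cochrane and Zheng~\cite{ACZ}, see also~\cite{GG}.

\section{Background from additive combinatorics}
Fix $\sigma\ge2$, write $X\lesssim Y$ for $X\le\sigma^{O(1)}Y$, and put
$$\eps=\log\sigma/\log q.$$
We write $mX$ for an iterated sumset, $\lambda\cdot X$ for a dilate and $X/H$ for the image of $X$ modulo a subspace $H$. A finite set $X$ is an \emph{approximate group} if $0\in X=-X$ and $2X$ is covered by $\lesssim1$ translates of $X$.

If $|\cA+\cA|\le\sigma|\cA|$ then $\cA-\cA$ is an approximate group of size $\lesssim|\cA|$, by the Pl\"unnecke--Ruzsa inequalities and Ruzsa's covering lemma, see~\cite[Chapters~2 and~6]{TV}. If $X,X'$ are approximate groups then so are $X\times X'$, $X+X'$ and $2X\cap2X'$. For the last of these, note that each set $(x+X)\cap(x'+X')$ lies in a translate of $2X\cap 2X'$.

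\begin{lemma}\label{lem:fibres}
For an approximate group $X$, subspaces $H,H'$ and $m\ll1$ we have
$$|X|\le X[H]\,|X/H|\lesssim|X|,\qquad (mX)[H]\lesssim X[H]\le|2X\cap H|,$$
$$X[H]\,X[H']\lesssim X[H+H']\,X[H\cap H'].$$
\end{lemma}
\begin{proof}
Let $X_1,X_2$ be largest intersections of $X$ with cosets of $H,H'$. The first line holds because $|X_1||X/H|\le|X_1+X|$, because $mX$ is covered by $\lesssim1$ translates of $X$, and because $X_1-X_1\subseteq 2X\cap H$. For the second, $|X_1+X_2|\le(2X)[H+H']$ and each element of $X_1+X_2$ has at most $X[H\cap H']$ representations.
\end{proof}

A \emph{weighted space} $X$ is a flag $0=X_0\subsetneq X_1\subsetneq\dots\subsetneq X_r=F$ together with weights $1\ge\alpha_1\ge\dots\ge\alpha_r\ge0$. For $s\le1$ let $X(s)$ be the largest $X_i$ with $\alpha_i\ge s$, and let $X^\circ$ be the largest $X_i$ with $\alpha_i>0$, either being $0$ if there is no such $i$. Every decreasing left-continuous family of subspaces $X(s)$, $0<s\le 1$, arises in this way. For a subspace $H$ put
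$$\|X\|_H=\int_0^1\dim(X(s)\cap H)\,ds,\qquad\|X\|=\|X\|_F.$$
Counted with multiplicities $\dim X_i/X_{i-1}$, the weights form an $n$-tuple with sum $\|X\|$. The next lemma is the usual construction of a Harder--Narasimhan filtration.

\begin{lemma}\label{lem:HN}
Let $f$ be a function on the subspaces of $F$ such that $f(0)=0$, $0\le f(H)-f(H')\le\dim H/H'$ whenever $H'\subseteq H$, and
\begin{equation}\label{eq:super}
f(H)+f(H')\le f(H+H')+f(H\cap H')+O(\eps)
\end{equation}
for all $H,H'$. There is a weighted space $X$ with $f(X_i)=\|X\|_{X_i}$ for all $i$ and $f(H)\le\|X\|_H+O(\eps)$ for all $H$. Consequently, if $0<s\le1$ and $H'\subseteq X(s)\subseteq H$, then
\begin{align}
f(X(s))-f(H')&\ge s\dim(X(s)/H')-O(\eps),\label{eq:below}\\
f(H)-f(X(s))&\le s\dim(H/X(s))+O(\eps).\label{eq:above}
\end{align}
\end{lemma}
\begin{proof}
Choose $X_i\supsetneq X_{i-1}$ successively so as to maximize
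$$\alpha_i=\frac{f(X_i)-f(X_{i-1})}{\dim X_i/X_{i-1}}.$$
Maximality gives $\alpha_{i+1}\le\alpha_i$, and with~\eqref{eq:super} it gives
\begin{align*}
f(H\cap X_i)-f(H\cap X_{i-1})&\le f((H\cap X_i)+X_{i-1})-f(X_{i-1})+O(\eps)\\
&\le\alpha_i\dim\left((H\cap X_i)/(H\cap X_{i-1})\right)+O(\eps).
\end{align*}
Now sum over $i$. The last two assertions follow from the integral defining $\|X\|_H$.
\end{proof}

For subspaces $X,Y$ of a field, $XY$ denotes the span of the products $xy$. The following is the theorem of Hou, Leung and Xiang~\cite{HLX}, applied to $KX$ and $KY$.

\begin{lemma}\label{lem:kneser}
Let $X,Y$ be nonzero subspaces of a finite extension of $\F_q$ and let $K=\{\lambda:\lambda XY\subseteq XY\}$ be the stabilizer of $XY$, which is a field. Then
$$\dim XY\ge\dim KX+\dim KY-\dim K.$$
\end{lemma}

\section{Ranks of evaluation maps}
Let $\Omega$ be an algebraic closure of $\F_q$, and write $H_\Omega=H\otimes_{\F_q}\Omega$. Part (i) of the next lemma is a special case of the work of Hochster and Huneke~\cite{HH} on symbolic powers, and part (ii) is an interpolation estimate of the type found in~\cite{CP}. Both have short proofs by the Frobenius map.

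\begin{lemma}\label{lem:frob}
Consider polynomials over $\Omega$ in $m$ variables.

{\rm(i)} If $g(y)\ne0$ and $g$ vanishes to order at least $k\ge1$ at each point of a set $Z$, then some polynomial of degree at most $2m\deg g/k$ vanishes on $Z$ but not at $y$.

{\rm(ii)} Let $D$ be a positive integer. If an ideal $\mathfrak a$ contains polynomials of degree at most $D$ with finitely many common zeros, then the polynomials of degree at most $mD$ span the quotient by $\mathfrak a$.
\end{lemma}
\begin{proof}
For a power $Q$ of $q$, every polynomial is uniquely of the form $g=\sum_{0\le\alpha_i<Q}x^\alpha g_\alpha^Q$. The maps $g\mapsto g_\alpha$ are additive and satisfy $(gh^Q)_\alpha=g_\alpha h$ and $\deg g_\alpha\le\deg g/Q$.

(i) Take $Q\ge k$ and $h=g^{\lceil mQ/k\rceil}$. At $z\in Z$ the polynomial $h$ vanishes to order at least $mQ$, so it lies in the ideal generated by the $(x_i-z_i)^Q$. Hence every $h_\alpha$ vanishes on $Z$, and one of them is nonzero at $y$.

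(ii) Generic linear combinations $f_1,\dots,f_m$ of the given polynomials have finitely many common zeros. So the polynomials of some degree $D_0$ span the quotient by $(f_1,\dots,f_m)$. By iteration, their products with $f_1^{\alpha_1}\cdots f_m^{\alpha_m}$, $\alpha_i<Q$, span the quotient by $(f_1^Q,\dots,f_m^Q)$. For any $g$ we may therefore write $g^Q=h+\sum_i a_if_i^Q$ with $\deg h\le mQD+D_0$. Taking the component $\alpha=0$ gives $g\equiv h_0\pmod{\mathfrak a}$, and $\deg h_0\le mD$ once $Q>D_0$.
\end{proof}

The proof of the next lemma follows that of Philippon's zero estimate~\cite{Ph}. For related rank estimates in characteristic zero see~\cite{FN}.

\begin{lemma}\label{lem:rank}
Let $N=2n$, let $U\subseteq\F_q^N$ be an approximate group and let $\ell\subseteq\Omega^N$ be an $\Omega$-subspace of dimension $n$. Let $1\le J\le D<q$ with $J$ an integer. Denote by $I_j$ the space of polynomials $g$ on $\Omega^N$ of degree at most $D$ such that, for every $u\in jU$, the polynomial $g(u+x)$ in $x\in\ell$ has no terms of degree at most $jJ$. Let $\rho(\ell,D)$ be the codimension of $I_{N+1}$ in the polynomials of degree at most $D$, and put
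$$\mu(\ell,D)=\max_{H\subseteq\F_q^N}U[H]\,J^{\dim_\Omega(\ell\cap H_\Omega)}D^{-\dim H}.$$
Then $|U|J^n\lesssim\rho(\ell,D)\mu(\ell,D)\lesssim|U|J^n$.
\end{lemma}
\begin{proof}
We may take $D$ to be an integer. In this proof subspaces and dimensions are over $\Omega$. For a subspace $H$ choose a complement $\ell'$ of $\ell\cap H$ in $\ell$ and put
$$\psi(H)=|U/H|\,J^{\dim\ell'}D^{\dim H}.$$
Replacing $H$ by the span of $H\cap\F_q^N$ preserves $|U/H|$, and does not increase $\psi$ because $D\ge J$. By Lemma~\ref{lem:fibres} it is thus enough to prove $\min\psi\ll\rho\lesssim\min\psi$.

Take one $u$ from each class of $(N+1)U$ modulo $H$. A polynomial $g$ of degree at most $D$ lies in $I_{N+1}$ if each $g(u+h+x)$, with $h\in H$ and $x\in\ell'$, has no terms of degree at most $(N+1)J$ in $x$. These are $\lesssim\psi(H)$ linear conditions, which proves the upper bound.

For the lower bound let $Z_j$ be the zero set of $I_j$. We have $0\in Z_0\subseteq Z_1\subseteq\cdots$, so $\dim Z_j=\dim Z_{j+1}$ for some $j\le N$. Let $\cC$ be an irreducible component of $Z_j$ of largest dimension and let
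$$H=\{h:\cC+h=\cC\}.$$
If $h\in H$, $w\in\cC$ and $g\in I_j$, then $g(w+sh)$ vanishes for all $s\in\F_q$, and hence identically, as $D<q$. The irreducible set $\cC+\Omega h$ therefore lies in $Z_j$ and equals $\cC$. This shows that the group $H$ is a subspace.

Choose a complement $H'\supseteq\ell'$ of $H$. Let $\mathfrak a$ be the ideal of polynomials $g$ on $H'$ such that, for each $u$ in the projection of $U$ to $H'$, the polynomial $g(u+x)$ in $x\in\ell'$ has no terms of degree at most $J$. Its codimension is $\gg|U/H|J^{\dim\ell'}$.

Let $g\in I_{j+1}$ and $u\in U$, and expand $g(w+u+x)$ in $x\in\ell$. The coefficients of order at most $J$, as polynomials in $w$, belong to $I_j$ and so vanish on $\cC$. Since $\cC+H=\cC$, it follows that
\begin{equation}\label{eq:translates}
g(w+\cdot)|_{H'}\in\mathfrak a\qquad(g\in I_{j+1},\ w\in\cC).
\end{equation}
If $x\in H'$ is a common zero of the polynomials~\eqref{eq:translates}, then $\cC+x$ lies in $Z_{j+1}$ and is one of its components. There are only finitely many such $x$, so Lemma~\ref{lem:frob}(ii) applies to $\mathfrak a$.

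Let $\mathfrak b$ be the ideal generated by $\mathfrak a$ on $H\oplus H'$, and let $\phi(t)$ be the dimension of the space of polynomials of degree at most $t$ modulo $\mathfrak b$. Multiplying polynomials of degree at most $ND$ on $H'$ by polynomials of degree at most $D$ on $H$ gives $\phi((N+1)D)\gg\psi(H)$. Now $\phi(t)$ counts the standard monomials of degree at most $t$ for a graded monomial order, and these are closed under taking divisors. Dividing their exponents by $N+1$ and rounding down shows that $\phi((N+1)D)\le(N+1)^N\phi(D)$. Finally, \eqref{eq:translates} and $\cC+H=\cC$ imply that translation by a fixed $w\in\cC$ maps $I_{j+1}$ into $\mathfrak b$. Hence $\rho\ge\phi(D)\gg\psi(H)$.
\end{proof}

\section{Counting rich slopes}\label{sec:slopes}
For $z\in F$ let
$$\ell_z=\{(x,zx):x\in F\},\qquad\pi_z(x,x')=x'-zx,$$
and identify $\ell_z$ with $F$ by the first coordinate. Let $U\subseteq F^2$ be an approximate group and put $f(H)=\log_qU[H]$. By Lemma~\ref{lem:fibres} we may apply Lemma~\ref{lem:HN} to the restriction of $f$ to subspaces of $\ell_z$, and to the function $P\mapsto f(\pi_z^{-1}P)-f(\ell_z)$. We call the resulting weighted spaces $W$ and $\Pi$ the spaces \emph{attached} to $(U,z)$. They satisfy
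\begin{equation}\label{eq:sizes}
\|W\|=\log_qU[\ell_z],\qquad\|W\|+\|\Pi\|=\log_q|U|.
\end{equation}
We view $F$ as the set of $\F_q$-points of the algebra $F_\Omega\cong\Omega^n$, and for $y\in F_\Omega$ we define $\ell_y\subseteq F_\Omega^2$ and $\pi_y$ by the same formulas. Put $\eta_0=C\eps$, with $C$ large in terms of $n$.

\begin{lemma}\label{lem:tangent}
Let $U\subseteq F^2$ be an approximate group, let $Y\subseteq F_\Omega$ be an irreducible variety of positive dimension and let $0<a\le1$. There is a polynomial $g$ of degree $\lesssim q^a$, not vanishing identically on $Y$, with the following property. If $z\in Y\cap F$, $g(z)\ne0$ and $t$ is a Zariski tangent vector to $Y$ at $z$, then the spaces attached to $(U,z)$ satisfy
\begin{equation}\label{eq:tangent}
t\,W(b)\subseteq\Pi\left(\min\{1,a+b\}-\eta_0\right)_\Omega\qquad(\eta_0<b\le1).
\end{equation}
\end{lemma}
\begin{proof}
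Let $C_0\lesssim1$ be twice the ratio of the upper and lower bounds in Lemma~\ref{lem:rank}, and let $J=\lceil2C_0q^a\rceil$. If $J\ge q$ take $g=y_i^q-y_i$, where $y_i$ is a coordinate which is not constant on $Y$. This vanishes on $F$, so there is nothing more to prove.

Suppose $J<q$. There are finitely many subspaces $H\subseteq F^2$, so some $y_0\in Y$ minimizes all the dimensions $\dim_\Omega(\ell_y\cap H_\Omega)$ on $Y$ simultaneously. For $J\le D\le q-1$, the number $\rho(\ell_y,D)$ is the rank of a matrix whose entries are Taylor coefficients of order at most $(2n+1)J$ in $x$ of monomials evaluated at $u+(x,yx)$. These entries have degree $O(J)$ in $y$. Let $\rho_0$ be the rank at $y_0$ and take a minor of size $\rho_0$ which is nonzero there. It has degree $O(\rho_0J)$, and it vanishes to order at least $\rho_0/2$ wherever the rank is at most $\rho_0/2$. By Lemmas~\ref{lem:frob}(i) and~\ref{lem:rank} there is a polynomial $g_D$ of degree $O(J)$ with $g_D(y_0)\neq0$ such that $g_D(z)\ne0$ implies
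\begin{equation}\label{eq:mu}
\mu(\ell_z,D)\le C_0\,\mu(\ell_{y_0},D).
\end{equation}

Each $\log\mu(\ell_y,D)$ is a convex piecewise linear function of $\log D$ with at most $2n+1$ pieces. Let $g$ be the product of the $g_D$ over the endpoints of the pieces for $y=y_0$. If $g(z)\ne0$ then, by convexity, \eqref{eq:mu} holds for all $J\le D\le q-1$.

Fix such a $z\in Y\cap F$ and $\eta_0<b\le1$, and put
$$D=\min\{q-1,Jq^{b-\eta_0/2}\},\qquad s=\min\{1,a+b\}-\eta_0,$$
so that $\log_qD\ge s+\eta_0/2$. Let $H$ attain the maximum in $\mu(\ell_{y_0},D)$. Since $J>C_0$, it follows from~\eqref{eq:mu} that $\dim(\ell_z\cap H)=\dim_\Omega(\ell_{y_0}\cap H_\Omega)$. Thus the rank of $\pi_y|_{H_\Omega}$ takes its largest value on $Y$ at $z$. The minors of the next size vanish on $Y$, and so have zero derivative at $z$ in the direction $t$. This means that the derivative $(x,x')\mapsto-tx$ maps the kernel of $\pi_z|_{H_\Omega}$ into its image:
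\begin{equation}\label{eq:kerim}
t\,(\ell_z\cap H)\subseteq(\pi_zH)_\Omega.
\end{equation}
It also follows from~\eqref{eq:mu} that $H$ maximizes, up to $O(\eps)$, the function
$$\Phi(H)=f(H)+\dim(\ell_z\cap H)\log_qJ-\dim H\log_qD.$$

Let $j=\dim W(b)/(W(b)\cap H)$. By~\eqref{eq:super} and~\eqref{eq:below},
$$\Phi(H+W(b))-\Phi(H)\ge j(b+\log_q(J/D))-O(\eps)\ge j\eta_0/2-O(\eps).$$
Hence $j=0$, that is, $W(b)\subseteq\ell_z\cap H$. Next let $H'=H\cap\pi_z^{-1}\Pi(s)$ and $j'=\dim H/H'$. By~\eqref{eq:super} and~\eqref{eq:above} we have $f(H)-f(H')\le sj'+O(\eps)$, so
$$\Phi(H')-\Phi(H)\ge j'(\log_qD-s)-O(\eps)\ge j'\eta_0/2-O(\eps).$$
Hence $j'=0$, that is, $\pi_zH\subseteq\Pi(s)$. Now~\eqref{eq:kerim} gives~\eqref{eq:tangent}.
\end{proof}

Let $\cU$ be a family of $O(1)$ approximate groups in $F^2$, and let $z\in F$ have degree $d$ over $\F_q$. For $0<a\le1$ let $T(a)$ be the space of $t\in\F_{q^d}$ which satisfy~\eqref{eq:tangent} for every $U\in\cU$. This family is decreasing and left-continuous, so it defines a weighted space $T$. We take its flag $T_1\subset\dots\subset T_n$ to be complete and denote its weights by $\nu_1(z)\ge\dots\ge\nu_n(z)$. Note that $\nu_i(z)=0$ for $i>d$.

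\begin{lemma}\label{lem:count}
For $a_1,\dots,a_n>0$, the number of $z\in F$ with $\nu_i(z)<a_i$ for all $i$ is $\lesssim q^{a_1+\dots+a_n}$.
\end{lemma}
\begin{proof}
Let $Z$ be the set of such $z$ of a given degree $d$, and let $Y\subseteq(\F_{q^d})_\Omega$ be irreducible of dimension $i\ge1$. We claim that some polynomial of degree $\lesssim q^{a_i}$ vanishes on $Z\cap Y$ but not on $Y$. If $a_i>1$, take a suitable $y_j^q-y_j$. Otherwise take the product over $U\in\cU$ of the polynomials of Lemma~\ref{lem:tangent} with $a=a_i$. If this were nonzero at some $z\in Z\cap Y$, the tangent space at $z$ would lie in $T(a_i)_\Omega$, because the conditions~\eqref{eq:tangent} are linear and defined over $\F_q$. The tangent space has dimension at least $i$, so we would have $\nu_i(z)\ge a_i$. This proves the claim.

Start from $(\F_{q^d})_\Omega$ and apply the claim to every irreducible component in dimensions $d,d-1,\dots,1$. By B\'ezout's inequality we are left with $\lesssim q^{a_1+\dots+a_d}$ points, and they include $Z$.
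\end{proof}

\section{Products of weighted spaces}
By~\eqref{eq:sizes} and Lemma~\ref{lem:count}, the slopes with given weights contribute roughly $|U|q^e$ to the energy, where
$$e=\|T\|+\|W\|-\|\Pi\|.$$
In this section we bound $e$. Call a triple of weighted spaces $(T,W,\Pi)$ \emph{$\eta$-admissible} if
$$T(a)W(b)\subseteq\Pi(\min\{1,a+b\}-\eta)\qquad(0<a\le1,\ \eta<b\le1).$$
Let $\nu_i,\tau_j$ be the weights of $T_i,W_j$, and let $\delta(i,j)$ be the weight of the first member of the flag of $\Pi$ containing $T_iW_j$. Admissibility means that for all $i,j\ge1$
\begin{equation}\label{eq:adm}
\nu_i=0\quad\text{or}\quad\tau_j\le\eta\quad\text{or}\quad\delta(i,j)\ge\min\{1,\nu_i+\tau_j\}-\eta.
\end{equation}

\begin{lemma}\label{lem:wkneser}
Let $(T,W,\Pi)$ be $0$-admissible with $T^\circ W^\circ\not\subseteq\Pi(1)$. Then $e\le0$. If $e=0$, the weights of $T$ take only one value in $(0,1)$.
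\end{lemma}
\begin{proof}
Merge steps of equal weight in each flag. Call a weight in $(0,1)$ fractional, and let $n_T,n_W,n_\Pi$ count the fractional weights with multiplicity. Since $T(1)W^\circ\subseteq\Pi(1)$, we have $n_T>0$. We shall vary the fractional weights, keeping the flags and the weights $0,1$ fixed. Admissibility then amounts to the system
\begin{equation}\label{eq:system}
\nu_i+\tau_j\le\delta(i,j)\qquad\text{if $\nu_i,\tau_j>0$ and $T_iW_j\not\subseteq\Pi(1)$},
\end{equation}
in which only fractional weights occur.

Suppose first that the fractional weights are multiples of $1/M$ smaller than $1-1/M$, for a prime $M>n$. Let $\theta$ generate $\F_{q^M}$ over $\F_q$, so that $1,\theta,\dots,\theta^{M-1}$ is a basis of $\F_{q^{nM}}$ over $F$. For $X=T,W,\Pi$ put
$$\widehat X=X^\circ\oplus\bigoplus_{a=1}^{M-1}X(a/M)\theta^a,\qquad\dim\widehat X=M\|X\|+n_X.$$
We have $\widehat T\widehat W\subseteq\widehat\Pi$, since the products involving $\theta^a\theta^b$ with $a+b\ge M$ lie in $\Pi(1)\F_{q^M}\subseteq\widehat\Pi$. The stabilizer $K$ of $\widehat T\widehat W$ does not contain $\theta$, because $T^\circ W^\circ\theta^{M-1}\not\subseteq\widehat\Pi$. As $M$ is prime, $K\subseteq F$. Lemma~\ref{lem:kneser} now gives
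\begin{equation}\label{eq:lift}
\dim(K\widehat T/\widehat T)+Me+n_T+n_W-n_\Pi\le\dim K\le n.
\end{equation}
In general, rounding the fractional weights down to multiples of $1/M$ preserves~\eqref{eq:system} and changes $Me$ by $O(1)$. Letting $M\to\infty$ we obtain $e\le0$.

Suppose $e=0$. The following small changes of the fractional weights preserve~\eqref{eq:system} and can be made in both directions: adding a constant to those of $T$ and $\Pi$, adding a constant to those of $W$ and $\Pi$, and multiplying all of them by a constant. None can increase $e$, so none changes it. Hence $n_T=n_W=n_\Pi$, and $e$ is a homogeneous linear form in the fractional weights.

The rational homogeneous system formed by~\eqref{eq:system}, the equation $e=0$ and the strict ordering of the weights therefore has a solution in positive multiples of $n$. Divide it by a large prime $M$ and use these numbers as the fractional weights. Then~\eqref{eq:lift} reads
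$$\dim(K\widehat T/\widehat T)\le\dim K-n_T<n.$$
Each $T_i$ of positive weight occurs at least $n$ times in the sum defining $\widehat T$, so each is a $K$-space. Since $\dim T^\circ/T(1)=n_T\le\dim K$, none lies strictly between $T(1)$ and $T^\circ$.
\end{proof}

When $T^\circ W^\circ\subseteq\Pi(1)$ the number $e$ may be positive. To relate it to $S(\cA)$ we shall also use the spaces attached to the sum and to the intersection of $U$ and a dilate of $U$. The following definition lists the properties we need.

A \emph{configuration} consists of an integer $1\le d\le n$, numbers $\beta\in[0,3n]$ and $\eta\in[0,1]$, weighted spaces $T,W,\Pi$, and weighted spaces $W_K^\pm,\Pi_K^\pm$ for each subfield $K\subseteq F$. Let $\nu,\delta$ be the $n$-tuples of weights of $T,\Pi$, and put
$$u=\|W\|+\|\Pi\|,\qquad u_K^\pm=\|W_K^\pm\|+\|\Pi_K^\pm\|.$$
We require the following for every $K$.
\begin{enumerate}
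\item[(C1)] The triples $(T,W,\Pi)$ and $(T,W_K^\pm,\Pi_K^\pm)$ are $\eta$-admissible.
\item[(C2)] We have $\|W\|\le\|\Pi\|$, $\nu_i=0$ for $i>d$, $\delta_i\ge\nu_i-\eta$ for all $i$, and $\delta_{i+1}\ge\nu_i-\eta$ for $i<d$.
\item[(C3)] We have $u_K^++u_K^-\ge2u$, and either $u_K^-=0$ or $\beta\ge\dim K+u_K^--u$.
\item[(C4)] For each $W_j$ in the flag of $W$, with $L=KW_j$,
$$\|W_K^+\|_L\ge\|W\|_{W_j}-\eta,\qquad\|W_K^-\|_L\ge2\|W\|_{W_j}-\dim L-\eta.$$
\item[(C5)] For each $\Pi_l$ in the flag of $\Pi$ and each $K$-subspace $P\subseteq\Pi_l$,
$$\|\Pi_K^+\|\le2\left(\|\Pi\|-\|\Pi\|_{\Pi_l}+\dim\Pi_l\right)-\dim P+\eta.$$
\end{enumerate}
We measure the distance from $\nu$ to the tuples with no fractional value, and with at most one, by
$$\Delta_0=\sum_i\min\{\nu_i,1-\nu_i\},\qquad\Delta_1=\min_{0\le s\le1}\sum_i\min\{\nu_i,1-\nu_i,|\nu_i-s|\}.$$

\begin{lemma}\label{lem:exact}
In a configuration with $\eta=0$ and $e\ge0$, either $e\le\beta-\Delta_0$ or $e=\Delta_1=0$.
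\end{lemma}
\begin{proof}
If $T^\circ=0$ the second alternative holds, as $\|W\|\le\|\Pi\|$. If $W^\circ=0$ then (C2) and $e\ge0$ force $\nu=\delta$ and $\nu_1=\dots=\nu_d$, so it holds again. By Lemma~\ref{lem:wkneser} we may therefore assume that $P=T^\circ W^\circ$ is a nonzero subspace of $\Pi(1)$. We may also assume $e+\Delta_0>0$.

Let $K$ be the stabilizer of $P$ and put $k=\dim K$, $T'=KT^\circ$ and $L=KW^\circ$, so that $P=T'L$. The numbers
$$c_1=\dim T'-\|T\|,\quad c_2=\dim L-\|W\|,\quad c_3=\|\Pi\|-\dim P$$
and $\gamma=\dim T'/T^\circ$ are nonnegative, and $c_1\ge\gamma+\Delta_0$. Moreover
\begin{equation}\label{eq:k}
e+c_1+c_2+c_3=\dim T'+\dim L-\dim P=k,
\end{equation}
since the middle expression is a positive multiple of $k$ and is at most $k$ by Lemma~\ref{lem:kneser}. In particular
\begin{equation}\label{eq:cs}
c_1+c_2+c_3\le k,\qquad c_2+c_3<k-\gamma.
\end{equation}
We note that
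\begin{equation}\label{eq:fill}
T^\circ L_0=P\quad\text{if $L_0\subseteq L$ has codimension less than $k-\gamma$.}
\end{equation}
Indeed, for $t\in T'$ and $v\in L$ the spaces $\{\lambda\in K:\lambda t\in T^\circ\}$ and $\{\lambda\in K:\lambda v\in L_0\}$ have dimensions adding up to more than $k$. They are not orthogonal under any of the nondegenerate forms $\mathrm{Tr}_{K/\F_q}(\alpha xy)$, $\alpha\in K^*$. So their product is $K$, and $tv\in T^\circ L_0$.

We claim that
\begin{equation}\label{eq:claim}
u_K^-\ge u-c_2-c_3=\dim L+\dim P-2c_2.
\end{equation}
The right side is positive, so (C3) and~\eqref{eq:k} will give $\beta\ge k-c_2-c_3=e+c_1\ge e+\Delta_0$, as required.

Suppose $c_2\le c_3$. Define a weighted space $X$ by $X(s)=W_K^-(s)\cap L$ for $s>0$. By (C4) we have $\|X\|\ge\dim L-2c_2$, so $T^\circ X^\circ=P$ by~\eqref{eq:cs} and~\eqref{eq:fill}. If $P\subseteq\Pi_K^-(1)$ then $\|\Pi_K^-\|\ge\dim P$. If not, Lemma~\ref{lem:wkneser} gives
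$$\|\Pi_K^-\|\ge\|T\|+\|X\|\ge\dim P+k-c_1-2c_2\ge\dim P.$$
As $\|W_K^-\|\ge\|X\|$, we obtain~\eqref{eq:claim}.

Suppose $c_3<c_2$. By (C5) with $\Pi_l=\Pi(1)$ we have $\|\Pi_K^+\|\le\dim P+2c_3$. If also $\|W_K^+\|\le\dim L$, then $u_K^+\le u+c_2+c_3$ and~\eqref{eq:claim} follows from (C3). So assume $\|W_K^+\|>\dim L$, and let $X=(W_K^+)^\circ$. Then
$$\|T\|+\|W_K^+\|-\|\Pi_K^+\|>k-c_1-2c_3>0,$$
so $T^\circ X\subseteq\Pi_K^+(1)$ by Lemma~\ref{lem:wkneser}. By (C4), $X\cap L$ has codimension at most $c_2$ in $L$, so $P\subseteq T^\circ X$ by~\eqref{eq:fill}. There is some $v\in X\setminus L$. We have $T'v\not\subseteq P$, for otherwise Lemma~\ref{lem:kneser} applied to $T'(L+Kv)=P$ would contradict~\eqref{eq:k}. Since $T'v$ and $P$ are $K$-spaces,
$$\|\Pi_K^+\|\ge\dim(P+T^\circ v)\ge\dim P+k-\gamma>\dim P+2c_3,$$
a contradiction.
\end{proof}

\begin{lemma}\label{lem:stable}
There is $c>0$, depending only on $n$, such that every configuration satisfies
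$$e\le\max\{\beta-\Delta_0/2,0\}-c\Delta_1+O(\eta).$$
\end{lemma}
\begin{proof}
Put $g=\max\{\beta-\Delta_0/2,0\}-e$. If $\eta=0$ then by Lemma~\ref{lem:exact} we have $g\ge0$, with equality only if $\Delta_1=0$.

Fix $d$ and all the flags, and regard the weights, $\beta$ and $\eta$ as variables. In view of~\eqref{eq:adm}, conditions (C1)--(C5) are built by conjunction and disjunction from non-strict linear inequalities with integer coefficients of size $O(1)$. So the configurations with these flags form a finite union of compact polytopes, which we subdivide to make $g$ affine on each. Only $O(1)$ different polytopes and affine functions occur as $q$ and the flags vary. It is therefore enough to prove the lemma on one polytope, with constants depending on it.

Choose $C$ so that $g+C\eta>0$ at each vertex with $\eta>0$. Then $g+C\eta\ge0$ at all vertices. On the convex hull of those where it vanishes we have $\eta=g=0$, and hence $\Delta_1=0$. Write any point as a convex combination of vertices, and let $m$ be the total mass on the remaining vertices. Then $g+C\eta\gg m$, while $\Delta_1\ll m$ because $\Delta_1$ is bounded and Lipschitz.
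\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
We begin with the lower bound. Let $K,V$ attain $S(\cA)$ and translate $\cA$ so that $|\cA\cap V|=\cA[V]$. We may assume this number is at least $2$, since otherwise $S(\cA)\le1$. The set $V\setminus\{0\}$ is a union of at most $2|V|/|K|$ cosets of $K^*$. By the Cauchy--Schwarz inequality there are $\gg|K|\cA[V]^2/|V|$ pairs of nonzero elements of $\cA\cap V$ with ratio in $K^*$. A second application, over the value of the ratio, gives $E(\cA)\gg S(\cA)$.

For the upper bound it suffices to estimate $E(\cA)$, as $S(\cA)$ and the hypothesis are invariant under translation. We may assume $\eps$ is small in terms of $n$, since otherwise $E(\cA)\le q^n|\cA|^2\lesssim|\cA|^2$. Put $G=\cA-\cA$ and $U=G\times G$, and for $z\in F^*$ let
$$r(z)=|\{x\in2G\setminus\{0\}:zx\in2G\}|=|2U\cap\ell_z|-1.$$
The equation $a'=za$ has at most $r(z)+1$ solutions in $\cA$, so
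\begin{equation}\label{eq:moments}
E(\cA)\ll|\cA|^2+\sum_zr(z)^2,\qquad\sum_zr(z)\lesssim|\cA|^2.
\end{equation}
For each subfield $K$ let $\lambda_K$ minimize $r$ on $K^*$, and put
$$U_K^+=U+\lambda_K\cdot U,\qquad U_K^-=2U\cap\lambda_K\cdot2U.$$
These are approximate groups, and $|U_K^-|=(r(\lambda_K)+1)^2$. Define $\beta\in[0,3n]$ by letting $q^\beta|U|$ be the largest of $|U|$ and the numbers $|K||U_K^-|$ with $r(\lambda_K)>0$. We first show that
\begin{equation}\label{eq:beta}
q^\beta|U|\lesssim|\cA|^2+S(\cA).
\end{equation}

Fix $K$. For $a\in2G\setminus\{0\}$ let $I_a=\{\lambda\in K:\lambda a\in2G\}$. Let $V$ be the $K$-span of those $a$ with $|I_a|>|K|^{1/2}$, and choose a $K$-basis $a_1,\dots,a_m$ of $V$ among them. As $\lambda$ runs over $K^*$, the number of $a\in2G\setminus V$ with $\lambda a\in2G$ has mean $O(|2G||K|^{-1/2})$. For each $I=I_{a_i}$ the number of solutions in $I$ of $x_1+\lambda x_2=x_3+\lambda x_4$ has mean at most
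$$|I|^2+|I|^4/|K^*|\ll|I|^4/|K|.$$
By Markov's inequality there is a $\lambda$ for which each of these $m+1$ counts is at most $n+2$ times its mean. Then $|I+\lambda\cdot I|\gg|K|$ for each such $I$, so the set $X=\sum_iI_{a_i}a_i\subseteq V\cap2nG$ satisfies $|X+\lambda\cdot X|\gg|V|$.

Let $r_V$ be the number of $a\in2G\cap V$ with $\lambda a\in2G$. The identity $x+\lambda x'=(x+\lambda a)+\lambda(x'-a)$ shows that
$$r_V|V|\ll|(2n+2)G\cap V|^2\lesssim\cA[V]^2.$$
The last step holds because
$$|(2n+2)G\cap V|\,|\cA/V|\le|(2n+2)G+\cA|\lesssim|\cA|\le\cA[V]\,|\cA/V|.$$
Hence $r(\lambda_K)\le r(\lambda)\lesssim|\cA||K|^{-1/2}+\cA[V]^2/|V|$, where the second term may be omitted if $V=0$. This proves~\eqref{eq:beta}.

Let $E_d$ be the sum of $r(z)^2$ over $z\in F^*$ of degree at most $d$, so that $E_0=0$. By~\eqref{eq:moments} and~\eqref{eq:beta}, the theorem follows from
\begin{equation}\label{eq:induct}
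E_d\lesssim E_{d-1}+|U|\left(q^\beta+\log2|\cA|\right),\qquad1\le d\le n.
\end{equation}
Let $z$ have degree $d$, let $W,\Pi$ be attached to $(U,z)$, and put $W_*=W(2\eta_0)$ and $r_*(z)=|2U\cap W_*|-1$. By Lemmas~\ref{lem:fibres} and~\ref{lem:HN},
\begin{equation}\label{eq:rz}
r(z)\lesssim q^{\|W\|}\lesssim q^{\|W\|_{W_*}}=U[W_*]\le r_*(z)+1.
\end{equation}

Call $z$ degenerate if every ratio of nonzero elements of $W_*$ has degree less than $d$. This includes the case $W_*=0$. The sum of $r_*(z)^2$ over degenerate $z$ is at most the number of pairs $(v,\lambda v)$ of nonzero elements of $2U$ with $\lambda$ of degree less than $d$. For each $\lambda$ there are $(r(\lambda)+1)^2-1\le3r(\lambda)^2$ such pairs. Since $r(z)^2\lesssim r(z)+r_*(z)^2$ by~\eqref{eq:rz}, the degenerate $z$ contribute $\lesssim|\cA|^2+E_{d-1}$.

Now let $z$ be nondegenerate. Let $W_K^\pm,\Pi_K^\pm$ be attached to $(U_K^\pm,z)$, and define $T$ as in Section~\ref{sec:slopes}, with $\cU$ consisting of $U$ and all the $U_K^\pm$. We check that this is a configuration for some $\eta$ with $\eta_0\le\eta\ll\eps$.

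Condition (C1) holds by the definition of $T$. For (C2), the bound $U[\ell_z]\le|G|$ and~\eqref{eq:sizes} give $\|W\|\le\|\Pi\|$. If $\nu_i>0$ then $T_iW_*\subseteq\Pi(\nu_i-\eta_0)$ and $\dim T_iW_*\ge i$. Equality here would make $T_i$ stable under all ratios of nonzero elements of $W_*$. One of these has degree at least $d$, so equality is impossible for $i<d$. This proves (C2). Condition (C3) follows from $|U|^2\le|U_K^+||U_K^-|$ and the definition of $\beta$.

For (C4), some translate of $U$ meets $W_j\subseteq L\subseteq\ell_z$ in a set $X$ of size $q^{\|W\|_{W_j}}$. Clearly $U_K^+[L]\ge|X|$. Some element of $L$ has at least $|X|^2/|L|$ representations $x+\lambda_Kx'$ with $x,x'\in X$, and taking differences gives $U_K^-[L]\ge|X|^2/|L|$. Now apply Lemma~\ref{lem:HN}. Finally, (C5) follows from
$$q^{\|\Pi_K^+\|}\le|\pi_zU+\lambda_K\cdot\pi_zU|\le|P|\,|\pi_zU/P|^2\le\frac{|\Pi_l|^2}{|P|}\,|\pi_zU/\Pi_l|^2,$$
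since $|\pi_zU/\Pi_l|\lesssim q^{\|\Pi\|-\|\Pi\|_{\Pi_l}}$ by Lemmas~\ref{lem:fibres} and~\ref{lem:HN}.

By~\eqref{eq:sizes}, \eqref{eq:rz} and Lemma~\ref{lem:stable},
\begin{equation}\label{eq:pointwise}
r(z)^2\lesssim|U|q^{e-\|T\|}\lesssim|U|q^{-\|T\|}\left(q^{\beta-\Delta_0/2}+q^{-c\Delta_1}\right).
\end{equation}
Put $\Lambda=\log_2q$ and sort the $z$ according to the integers $m_i=\lfloor\Lambda\nu_i(z)\rfloor$. By Lemma~\ref{lem:count}, the sum of $q^{-\|T\|}$ over one class is $\lesssim1$. By (C2) we have $\nu_1\le u+\eta$, so $\Lambda\nu_1\le m_0$ for some integer $1\le m_0\lesssim\log2|\cA|$ independent of $z$. The minimum defining $\Delta_1$ is attained with $s\le\nu_1$. Hence
\begin{align*}
q^{-\Delta_0/2}&\ll\prod_i2^{-\min\{m_i,\Lambda-m_i\}/2},\\
q^{-c\Delta_1}&\ll\sum_{j=0}^{m_0}\prod_i2^{-c\min\{m_i,\Lambda-m_i,|m_i-j|\}}.
\end{align*}
Summed over $0\le m_1,\dots,m_n\le\Lambda$, the right sides give $O(1)$ and $O(m_0)$ respectively. With~\eqref{eq:pointwise} this proves~\eqref{eq:induct}, and the theorem follows.

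\section{Proof of Corollary~\ref{cor:box}}
We have $|B+B|\le2^n|B|$. Let $V$ be a $K$-subspace of dimension $m$ over $\F_q$. Then $\dim K$ divides $\gcd(m,n)$. Some $m$ of the coordinates determine a point of any given coset of $V$, so $B[V]\le H_1\cdots H_m$. Therefore
$$S(B)\le\max\{|B|^4/q^n,R(\bH)\}.$$
Equality holds if, for an $m$ attaining $R(\bH)$, the vectors $\omega_1,\dots,\omega_m$ span a space over the subfield of degree $\gcd(m,n)$. This can always be arranged, and it is automatic when $n$ is prime. Translates of boxes are boxes, so the first two assertions follow from Theorem~\ref{thm:main} and the trivial bound $E(B)\ge|B|^2$.

Let $1\le m<n$ and $k=\gcd(m,n)\le\min\{m,n-m\}$. The corresponding term of $R(\bH)/|B|^2$ is
\begin{equation}\label{eq:ratio}
q^k\prod_{i\le m}\left(\frac{H_i}{q}\right)^2\prod_{i>m}\frac1{H_i^2}\le\frac1{q^k}\prod_{j=1}^k\left(\frac{H_{m+1-j}}{H_{m+j}}\right)^2.
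\end{equation}
This is $O(1)$ if $H_1\ll q^{1/2}H_n$. Suppose instead that~\eqref{eq:kerrcond} holds. Taking $i=m+1$ gives $(H_m/H_{m+1})^2\ll q$, which suffices when $k=1$. Taking $i=n$ gives $\prod_j(H_j/H_n)\ll q$, which suffices when $k\ge2$.

\section{Proof of Theorem~\ref{thm:asymp}}
For $g:F\to\mathbb C$ define a seminorm by
$$\|g\|_*^4=\frac1{q^n-1}\sum_{\chi\ne\chi_0}\Big|\sum_{x\ne0}g(x)\chi(x)\Big|^4,$$
where $\chi$ runs over the multiplicative characters of $F$. By orthogonality, $\|g\|_*^4\le E(X)$ whenever $|g|\le1_X$, and
\begin{equation}\label{eq:chars}
E(B)=|B|^4/q^n+\|1_B\|_*^4+O(|B|^2).
\end{equation}
As in~\cite{ACZ,Ke} we pass to the additive Fourier transform
$$\widehat g(y)=\sum_xg(x)\exp(2\pi i\,\mathrm{Tr}(xy)/q).$$
Gauss sums have modulus $q^{n/2}$, so $\|\widehat g\|_*=q^{n/2}\|g\|_*$.

A \emph{tent} of integer width $N\le q$ is a function $h\mapsto\max\{0,1-|h-h_0|/N\}$ on $\Z$, with $h_0\in\Z$, summed over residue classes modulo $q$. Its Fourier transform at $|\xi|\le q/2$ is $O(N(1+N|\xi|/q)^{-2})$. Let $g$ be a product of tents of widths $\bN=(N_1,\dots,N_n)$ in the coordinates $h_1,\dots,h_n$. Put $v=N_1\cdots N_n$, and define $R(\bN)$ by arranging the widths in decreasing order. As $g$ is bounded and supported on $O(1)$ boxes with sides $\bN$, Corollary~\ref{cor:box} gives
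$$\|g\|_*^4\ll v^4/q^n+v^2\log2v+R(\bN).$$

In the trace-dual basis, we can cover $F$ by boxes with sides $\lceil q/N_i\rceil$, indexed by vectors $j\in\Z^n$, on which $|\widehat g|\ll v\prod_i(1+|j_i|)^{-2}$. The left side of~\eqref{eq:ratio} shows that $R(\bN)/v^2$ is unchanged when each $N_i$ is replaced by $q/N_i$. So the triangle inequality and Corollary~\ref{cor:box} also give
$$\|g\|_*^4=q^{-2n}\|\widehat g\|_*^4\ll q^n+v^2\log q+R(\bN).$$
Using the first estimate when $v^2\le q^n$ and the second otherwise, we get
\begin{equation}\label{eq:tent}
\|g\|_*^4\ll v^2\log2v+R(\bN).
\end{equation}

Let $\phi_j$ be the piecewise linear interpolation, at the multiples of $2^j$, of the indicator function of an interval of $H$ integers. Then $\phi_j-\phi_{j+1}$ is a combination of $O(1)$ tents of width $2^j$ with bounded coefficients, and so is $\phi_j$ itself when $2^j\le H<2^{j+1}$. Thus $1_B$ is a combination, with bounded coefficients, of $O(1)$ products of tents for each tuple $\bN$ of powers of two with $N_i\le H_i$. By~\eqref{eq:tent},
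\begin{align*}
\|1_B\|_*&\ll\sum_{\bN}\left((N_1\cdots N_n)^{1/2}(\log2|B|)^{1/4}+R(\bH)^{1/4}\right)\\
&\ll|B|^{1/2}(\log2|B|)^{1/4}+R(\bH)^{1/4}(\log2|B|)^n.
\end{align*}
With~\eqref{eq:chars} this proves the asymptotic formula. The last assertion of the theorem follows from~\eqref{eq:ratio}.

\begin{thebibliography}{99}

\bibitem{AS} A. Alsetri and X. Shao, \emph{Burgess-type character sum estimates over generalized arithmetic progressions of rank $2$}, arXiv:2509.07765.

\bibitem{ACZ} A. Ayyad, T. Cochrane and Z. Zheng, \emph{The congruence $x_1x_2\equiv x_3x_4\pmod p$, the equation $x_1x_2=x_3x_4$, and mean values of character sums}, J. Number Theory \textbf{59} (1996), 398--413.

\bibitem{Cha} M.-C. Chang, \emph{On a question of Davenport and Lewis and new character sum bounds in finite fields}, Duke Math. J. \textbf{145} (2008), 409--442.

\bibitem{CP} M. Chardin and P. Philippon, \emph{R\'egularit\'e et interpolation}, J. Algebraic Geom. \textbf{8} (1999), 471--481.

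\bibitem{Cht} A. Chattopadhyay, \emph{Burgess-type volume dependent bounds for character sums over $\F_{p^n}$}, arXiv:2602.22167.

\bibitem{ER} G. Elekes and I. Z. Ruzsa, \emph{Few sums, many products}, Studia Sci. Math. Hungar. \textbf{40} (2003), 301--308.

\bibitem{FN} S. Fischler and M. Nakamaye, \emph{Connecting interpolation and multiplicity estimates in commutative algebraic groups}, arXiv:1209.2354.

\bibitem{Ga} M. R. Gabdullin, \emph{Estimates for character sums in finite fields of order $p^2$ and $p^3$}, arXiv:1806.04783.

\bibitem{GG} M. Z. Garaev and V. C. Garcia, \emph{The equation $x_1x_2=x_3x_4+\lambda$ in fields of prime order and applications}, J. Number Theory \textbf{128} (2008), 2520--2537.

\bibitem{HH} M. Hochster and C. Huneke, \emph{Comparison of symbolic and ordinary powers of ideals}, Invent. Math. \textbf{147} (2002), 349--369.

\bibitem{HLX} X.-D. Hou, K. H. Leung and Q. Xiang, \emph{A generalization of an addition theorem of Kneser}, J. Number Theory \textbf{97} (2002), 1--9.

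\bibitem{Ke} B. Kerr, \emph{Some multiplicative equations in finite fields}, arXiv:1903.08841.

\bibitem{Kon} S. V. Konyagin, \emph{Estimates of character sums in finite fields}, Math. Notes \textbf{88} (2010), 503--515.

\bibitem{Le} M. Lewko, \emph{A Szemer\'edi--Trotter theorem in arbitrary fields}, arXiv:2609.27023.

\bibitem{MX} C. Miao and R. Xie, \emph{The Szemer\'edi--Trotter estimate in finite field with its applications}, arXiv:2609.35190.

\bibitem{Ph} P. Philippon, \emph{Lemmes de z\'eros dans les groupes alg\'ebriques commutatifs}, Bull. Soc. Math. France \textbf{114} (1986), 355--383.

\bibitem{TV} T. Tao and V. Vu, \emph{Additive Combinatorics}, Cambridge University Press, 2006.

\end{thebibliography}

\end{document}
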